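\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Op}{Op}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Dip-ramp-plateau for the quadratic SYK model]{Dip-ramp-plateau for the quadratic Sachdev-Ye-Kitaev model from Laguerre counting statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral form factor of the quadratic Sachdev-Ye-Kitaev model was predicted in 2020 to have an exponential ramp. The available derivations are approximate, and do not determine its form at times proportional to the number $N$ of fermions. We extend the Br\'ezin-Hikami identity from a trace to a full spectrum, and deduce that at such times the form factor of the complex model is asymptotic to an explicit constant times a product of counting generating functions of the Laguerre unitary ensemble. Consequently the ramp has a transition at each time $2N/m$, $m=1,2,\dots$, and meets the plateau through a thinned Tracy-Widom law. For both the complex and the Majorana model we also obtain the leading form of the logarithm of the form factor at all times $t\ge N^\delta$, which proves the exponential ramp.
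\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The spectral form factor $\langle|\Tr e^{-ikH}|^2\rangle$ is a standard test for random matrix behaviour of a quantum Hamiltonian $H$. The benchmark is the Gaussian unitary ensemble (GUE) of $N\times N$ Hermitian matrices with density proportional to $e^{-\Tr H^2}$. Its form factor has a dip, then a ramp which is initially linear, and finally a plateau; see e.g.~\cite{C+17}. The ramp and plateau come from the structure function $S_N(k)={\rm Var}\,\Tr e^{ikH}$, for which Br\'ezin and Hikami \cite{BH97} found
\begin{equation}\label{BH}
S_N(k)=\int_0^{k^2/2}\rho^{(L)}_{(1)}(x)\,dx .
\end{equation}
Here $\rho_{(1)}^{(L)}$ is the eigenvalue density of the $N\times N$ Laguerre unitary ensemble (LUE) with weight $e^{-x}$. Throughout we write
\begin{equation}\label{tau}
R=\sqrt{2N},\qquad \tau=\frac{k}{2R},\qquad t=2N\tau \qquad (k>0),
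\end{equation}
so that $t$ is the time when the spectrum is scaled to $[-2,2]$. By (\ref{BH}) and the Marchenko-Pastur law, $S_N(k)/N-S_\infty(\tau)\to0$ uniformly, where
\begin{equation}\label{Sinf}
S_\infty(\tau)=\frac2\pi\Big(\tau\sqrt{1-\tau^2}+\arcsin\tau\Big)\quad(\tau<1),\qquad S_\infty(\tau)=1\quad(\tau\ge1).
\end{equation}
Forrester \cite{Fo21a,Fo21b} traced (\ref{BH}) to a first order differential operator which reduces the correlation kernel to rank two. In \cite{Fo21b} he used this mechanism to express the structure function of the LUE as an integrated Jacobi density. We will apply the same idea, that of trading a form factor for an eigenvalue count in another ensemble, to a many body problem.

The complex quadratic Sachdev-Ye-Kitaev (SYK) model is $\hat H=\sum_{i,j}H_{ij}c_i^\dagger c_j$, where $c_1,\dots,c_N$ are fermion annihilation operators and $H$ is drawn from the GUE. In terms of the eigenvalues $\lambda_j$ of $H$, its form factor is
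\begin{equation}\label{F}
F_N(k):=\Big\langle\big|\Tr e^{-ik\hat H}\big|^2\Big\rangle=\Big\langle\prod_{j=1}^N\big|1+e^{ik\lambda_j}\big|^2\Big\rangle^{(G)} .
\end{equation}
The Majorana model, for $N$ even, is $\hat H=\frac14\sum_{i,j}H_{ij}\chi_i\chi_j$, where $\{\chi_i,\chi_j\}=2\delta_{ij}$ and $H$ is antisymmetric Hermitian with density proportional to $e^{-\Tr H^2/2}$. Its form factor $F_N^{\rm Maj}(k)$ is the average of the same product, now taken over the $N/2$ positive eigenvalues. These have joint density proportional to $\prod_j e^{-\lambda_j^2}\prod_{i<j}(\lambda_i^2-\lambda_j^2)^2$. Unlike $S_N(k)$, these averages involve correlations of every order.

Two works of 2020 predicted that the ramp is now exponential. For the Majorana model, Winer, Jian and Swingle \cite{WJS20} obtained the exponent $(t/\pi)\log(N/t)$ from a saddle point expansion of a path integral, leaving aside times of order $N$. For the complex model, Liao, Vikram and Galitski \cite{LVG20} obtained growth like $N^{t/4}$ for $1\ll t\ll N/\log N$, by treating the eigenvalue density as constant. They gave a second approximation for $t>\sqrt2N$, by truncating the expansion of a determinant, and noted the difficulty of finding an explicit form at times of order $N$. Exact formulas have since been found by Ikeda, Vidmar and Flynn \cite{IVF24} when the Gaussian ensemble is replaced by a circular one. For fixed $t$, (\ref{F}) is a Hankel determinant of the Fisher-Hartwig type considered in \cite{Kr07}, but the number of singularities is proportional to $t$. To our knowledge the asymptotic form of the ramp of the SYK models themselves has not been established in any range of growing times.

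Our first result determines it, constant included, when $t$ is proportional to $N$. It applies to any nonnegative $f\in L^1(\mathbb T)$ with Fourier series $\sum_qf_qu^q$ and $f_0>0$. Let $\mathcal D_n=\det[f_{i-j}]_{i,j=1}^n$ and $\mathcal D_0=1$, and put
\begin{equation}\label{gam}
d_n=\frac{\mathcal D_{n+1}}{\mathcal D_n},\qquad \gamma_m=1-\frac{d_m}{d_{m-1}},\qquad \beta_m=\log(1-\gamma_m).
\end{equation}
The $\gamma_m\in[0,1)$, $m\ge1$, are the squared moduli of the Verblunsky coefficients of $f$. With $n(s)$ the number of LUE eigenvalues greater than $s$, define the counting generating function
\begin{equation}\label{EN}
E_N(s;\gamma)=\big\langle(1-\gamma)^{n(s)}\big\rangle^{(L)} .
\end{equation}

\begin{theorem}\label{T1}
Fix $f$ as above and $\delta>0$. As $N\to\infty$, uniformly for $\tau\ge\delta$,
\begin{equation}\label{main}
\Big\langle\prod_{j=1}^Nf(e^{ik\lambda_j})\Big\rangle^{(G)}=(1+o(1))\,C(\tau)\,f_0^N\prod_{m=1}^\infty E_N\big(m^2k^2/2;\gamma_m\big),
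\end{equation}
where, with $\phi_m=\arccos(m\tau)$,
\begin{equation}\label{C}
C(\tau)=\prod_{1\le m<1/\tau}(m\tau)^{\beta_m^2/2\pi^2}\prod_{1\le m<l<1/\tau}\bigg(\frac{\sin(\phi_m+\phi_l)}{\sin(\phi_m-\phi_l)}\bigg)^{\beta_m\beta_l/\pi^2}.
\end{equation}
\end{theorem}

In the case $f(u)=|1+u|^2$ of (\ref{F}) we have $f_0=2$ and $\mathcal D_n=n+1$, and so $\gamma_m=(m+1)^{-2}$. Known asymptotics for the LUE then give the following.

\begin{corollary}\label{C1}
Let $\gamma_m=(m+1)^{-2}$ and let $G$ be the Barnes function. For $m\tau<1$ set
\[
\Phi_m=e^{\beta_mN(1-S_\infty(m\tau))}\,\Big|G\Big(1+\frac{i\beta_m}{2\pi}\Big)\Big|^2\Big(16Nm\tau(1-m^2\tau^2)^{3/2}\Big)^{\beta_m^2/4\pi^2}.
\]
For fixed $\tau>0$ with $1/\tau$ not an integer,
\begin{equation}\label{C1a}
F_N(k)\sim2^NC(\tau)\prod_{m<1/\tau}\Phi_m .
\end{equation}
If instead $l\tau=1+\frac12y(2N)^{-2/3}$, with $l\in\mathbb Z^+$ and $y\in\mathbb R$ fixed, then
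\begin{equation}\label{C1b}
F_N(k)\sim2^NC(1/l)\det\Big(1-\frac1{(l+1)^2}K^{\rm Airy}\Big)_{L^2(y,\infty)}\prod_{m<l}\Phi_m .
\end{equation}
In particular, at the onset $l=1$ of the plateau, $2^{-N}F_N(k)\to\det(1-\frac14K^{\rm Airy})_{L^2(y,\infty)}$.
\end{corollary}

Our second result covers the dip, the ramp and the plateau together. Introduce
\begin{align}
\Lambda(\tau)&=\sum_{m=1}^\infty S_\infty(m\tau)\log\frac{(m+1)^2}{m(m+2)},\label{Lam}\\
D_N(k)&=\Big\langle\sum_{j=1}^N\log\big|1+e^{ik\lambda_j}\big|^2\Big\rangle^{(G)}=2\sum_{m=1}^\infty\frac{(-1)^{m-1}}me^{-m^2k^2/4}L_{N-1}^{(1)}(m^2k^2/2).\label{dip}
\end{align}
The second form of $D_N$ follows from the classical formula $\langle\Tr e^{ikH}\rangle=e^{-k^2/4}L^{(1)}_{N-1}(k^2/2)$.

\begin{theorem}\label{T2}
Fix $\delta>0$. As $N\to\infty$, uniformly for $t\ge N^\delta$,
\begin{align}
\log F_N(k)&=D_N(k)+(1+o(1))\,N\Lambda(\tau),\label{T2a}\\
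\log F_N^{\rm Maj}(k)&=\tfrac12\log F_N(k)+O(\log^2N).\label{T2b}
\end{align}
Moreover $D_N(k)=O(1+Nt^{-3/2})$, and $N\Lambda(\tau)\sim(2t/\pi)\log(N/t)$ as $\tau\to0$. Thus for $N^{2/5}\le t\ll N$,
\begin{equation}\label{ramp}
\log F_N(k)\sim\frac{2t}\pi\log\frac Nt,\qquad\log F_N^{\rm Maj}(k)\sim\frac t\pi\log\frac Nt .
\end{equation}
\end{theorem}

\begin{remark}
1.~The result (\ref{ramp}) confirms the leading term predicted in \cite{WJS20}, and corrects the exponent of \cite{LVG20}. For $\frac12\le\tau\le1$ we have $\Lambda=\log2-(1-S_\infty)\log\frac43$, whereas the upper bound \cite[Eq.~(16)]{LVG20} has $\frac14$ in place of $\log\frac43$. At each $\tau=1/m$ the function $\Lambda$ has a singularity with exponent $3/2$.\\
2.~If $e^{ikH}$ is replaced by the $n$-th power of a Haar unitary matrix, the average in (\ref{main}) is a Toeplitz determinant which splits into blocks, and it equals $f_0^N\prod_m(1-\gamma_m)^{(N-mn)_+}$; cf.~\cite{Ra03,IVF24}. Theorem \ref{T1} says that for the GUE each exponent $(N-mn)_+$ becomes an independent LUE eigenvalue count, at the cost of the factor $C(\tau)$.\\
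3.~We do not treat times growing more slowly than every power of $N$. For the Majorana model we do not obtain the analogue of the constant in (\ref{C1a}).
\end{remark}

In Section \ref{S2} we record the rank two identities, extend (\ref{BH}) to an equality of spectra, and collect some estimates. Theorem \ref{T1} is proved in Section \ref{S3}. Corollary \ref{C1} and Theorem \ref{T2} are proved in Section \ref{S4}.

\section{Preliminaries}\label{S2}

On $L^2(\mathbb R)$ let $p=-i\,d/dx$, $a=(x+ip)/\sqrt2$ and $\hat n=a^\dagger a$. Let $\psi_n$ be the orthonormal Hermite functions and $\sigma$ the reflection $x\mapsto-x$. The GUE correlation kernel $K_N^{(G)}$ is the kernel of the projection $P$ onto the span of $\psi_0,\dots,\psi_{N-1}$. Put
\[
P^\perp=1-P,\qquad U=e^{ikx},\qquad P_j=U^jPU^{-j},\qquad T_m=PU^mP,
\]
with $T_m$ regarded as an operator on $\Ran P$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms. The determinantal structure \cite[Ch.~5]{Fo10} gives
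\begin{equation}\label{Heine}
\Big\langle\prod_{j=1}^Nf(e^{ik\lambda_j})\Big\rangle^{(G)}=\det\big(P^\perp+Pf(U)P\big),\qquad S_N(k)=N-\Tr T_1^*T_1 .
\end{equation}
From $a\psi_n=\sqrt n\,\psi_{n-1}$ we have
\begin{equation}\label{rank2}
\begin{aligned}
[x/R,P]&=\tfrac12\big(|\psi_N\rangle\langle\psi_{N-1}|-|\psi_{N-1}\rangle\langle\psi_N|\big),\\
[p/R,P]&=\tfrac i2\big(|\psi_N\rangle\langle\psi_{N-1}|+|\psi_{N-1}\rangle\langle\psi_N|\big).
\end{aligned}
\end{equation}
The first of these is the Christoffel-Darboux formula. The second is the differential identity for $(\partial_x+\partial_y)K_N^{(G)}(x,y)$, whose Laguerre analogue underlies \cite{Fo21b}. On the diagonal it says that the GUE density $\rho$ has $\rho'=-R\psi_N\psi_{N-1}$, whence
\begin{equation}\label{TV}
\int_{-\infty}^\infty|\rho'(x)|\,dx\le R,\qquad\rho(x)\le R/2 .
\end{equation}

By (\ref{Heine}), the identity (\ref{BH}) equates the traces of two matrices. In fact the matrices have the same spectrum. For related dualities between discrete and continuous ensembles see \cite{BO17}.

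\begin{proposition}\label{P1}
Let $s=m^2k^2/2$. Then $T_m^*T_m$ has the same eigenvalues as the matrix $\big[\int_s^\infty L_i(x)L_j(x)e^{-x}dx\big]_{i,j=0}^{N-1}$. In particular $\det(1-\gamma T_m^*T_m)=E_N(s;\gamma)$.
\end{proposition}

\begin{proof}
Conjugation by the Fourier transform fixes $P$, and replaces $U^m$ by $V=e^{\alpha(a^\dagger-a)}$ with $\alpha=\sqrt s$. The operator $V\sigma$ is self adjoint. Hence $T_m^*T_m$ has the eigenvalues of $X^2$, where $X=PV\sigma P$.

Identify $\psi_n$ with $z^n/\sqrt{n!}$, so that $a=d/dz$ and $a^\dagger=z$. Since $V=e^{-s/2}e^{\alpha a^\dagger}e^{-\alpha a}$, the operator $X$ sends a polynomial $q(z)$ of degree less than $N$ to $e^{-s/2}e^{\alpha z}q(\alpha-z)$ modulo $z^N$. In the variable $w=z/\alpha$, then, $e^{s/2}X$ is the substitution $w\mapsto1-w$ followed by multiplication by $e^{sw}$ modulo $w^N$.

Now apply the linear bijection
\[
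q(w)\mapsto h(y)=(1-y)^{N-1}q\Big(-\frac y{1-y}\Big).
\]
The substitution becomes $h(y)\mapsto(-y)^{N-1}h(1/y)$. The multiplication becomes multiplication, modulo $y^N$, by $e^{-sy/(1-y)}=\sum_{n\ge0}c_ny^n$. Thus, with $c_n=0$ for $n<0$, $X$ is similar to $\pm e^{-s/2}[c_{i+j-N+1}]$. This matrix is symmetric, and its square is $e^{-s}\mathsf C\mathsf C^T$ with $\mathsf C=[c_{i-j}]$.

Finally, the generating function $\sum_nL_n(x)y^n=(1-y)^{-1}e^{-xy/(1-y)}$ shows that $L_i(x+s)=\sum_jc_{i-j}L_j(x)$. By orthonormality $\int_s^\infty L_iL_je^{-x}dx=e^{-s}(\mathsf C\mathsf C^T)_{ij}$.
\end{proof}

A rank two commutator forces off-diagonal blocks to have rapidly decaying singular values. This is the displacement rank principle \cite{BT17}, which has been applied to the sine kernel in \cite{KRD21}.

\begin{proposition}\label{P2}
{\rm(a)} Let $X$ be a bounded integral operator such that $(x-y)X(x,y)$ has rank at most two. Let $I$ be a bounded interval, and $J$ a set at distance at least $|I|$ from $I$. Then the singular values of $Y=1_IX1_J$ satisfy $s_{2j+1}(Y)\le3^{-j}\|X\|$. In particular $\|Y\|_1\le3\|X\|$.

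{\rm(b)} Uniformly for $m^2k^2/2\le N^2$, only $O(\log^2N)$ eigenvalues of $T_m^*T_m$ lie in the interval $[N^{-20},1-N^{-20}]$.
\end{proposition}

\begin{proof}
(a) Let $c$ be the midpoint of $I$. Then $Y-(x-c)Y(x-c)^{-1}$ has rank at most two. Also $|x-c|\le|I|/2$ on $I$, and $|x-c|\ge3|I|/2$ on $J$. Hence $s_{j+2}(Y)\le s_j(Y)/3$.

(b) Let $K$ be the LUE projection and $s=m^2k^2/2$. By Proposition \ref{P1}, the squared singular values of $Y=1_{(0,s)}K1_{(s,\infty)}$ are the numbers $\xi(1-\xi)$, with $\xi$ an eigenvalue of $T_m^*T_m$. Put $\varepsilon=N^{-30}$. Cover $(0,s)$ by $(s-\varepsilon,s)$ and $O(\log N)$ intervals $(s-2^{i+1}\varepsilon,s-2^i\varepsilon]$. As $|L_j(x)|\le e^{x/2}$ we have $K(x,x)\le N$, so the first interval contributes norm at most $(N\varepsilon)^{1/2}$. By (a), each of the others contributes an operator within $N^{-12}$ of one of rank $O(\log N)$. So $Y$ is within $N^{-11}$ of an operator of rank $O(\log^2N)$.
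\end{proof}

In the phase plane, scaled by $R$, the projection $P_j$ is associated with the open unit disc $\mathbb D_j$ centred at $(0,2j\tau)$. To make this precise, let $|z\rangle$ be the coherent state centred at $z\in\mathbb R^2$, and for bounded $g$ set
\[
\Op(g)=\frac1{2\pi}\int_{\mathbb R^2}g(z/R)\,|z\rangle\langle z|\,d^2z .
\]
Then $\Op(1)=1$. If $g(z)=\int\tilde g(\omega)e^{i\omega\cdot z}d^2\omega$ is in $C_c^\infty$, then
\begin{equation}\label{Weyl}
\Op(g)=\int\tilde g(\omega)e^{-|\omega|^2/4R^2}W(\omega)\,d^2\omega,\qquad W(\omega)=e^{i(\omega_1x+\omega_2p)/R}.
\end{equation}

\begin{proposition}\label{P3}
{\rm(a)} Suppose that $k/2R$ converges to $\tau\in(0,\infty)$, and define $\mathbb D_j$ using this limit. If a bounded $g$ vanishes near $\overline{\mathbb D}_j$, then $\|P_j\Op(g)\|_1\to0$. If it has compact support in $\mathbb D_j$, then $\|(1-P_j)\Op(g)\|_1\to0$.

{\rm(b)} If $M\ge0$ is fixed and $\liminf\,(M+1)k/2R>1$, then $\sum_{m>M}\|T_m\|_1\to0$.
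\end{proposition}

\begin{proof}
The weights $|\langle\psi_n|z\rangle|^2$ are Poisson with mean $|z|^2/2$. By the Chernoff bound, the quantity $e^{-(|z|-R)^2/4}$ dominates $\|P|z\rangle\|$ for $|z|\ge R$, and dominates $\|P^\perp|z\rangle\|$ for $|z|\le R$. Since $U$ translates coherent states by $(0,k)$, (a) follows by integrating over $z$.

For (b), every $z$ is at distance at least $mk/2$ from one of $(0,0)$ and $(0,mk)$. Thus
\[
\|T_m\|_1=\|P\Op(1)P_m\|_1\le\frac1\pi\int_{|z|\ge mk/2}e^{-(|z|-R)^2/4}d^2z,
\]
and the sum of the RHS over $m>M$ tends to zero.
\end{proof}

Our last preliminary is the constant in Basor's localisation theorem \cite{Ba79}. Let $\Pi$ project $L^2(\mathbb T)$ onto the span of $\{e^{in\theta}\}_{n\ge0}$. Write $\cT(b)=\Pi b\Pi$ for the Toeplitz operator on $\Ran\Pi$, and put $(g,h)=\sum_{n\ge1}ng_nh_{-n}$.

\begin{proposition}\label{P4}
Let $b,c$ be positive step functions on $\mathbb T$ with no common jump. Then $\cT(bc)-\cT(b)\cT(c)$ is trace class, and
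\begin{equation}\label{Basor}
\det\big(\cT(b)^{-1}\cT(bc)\cT(c)^{-1}\big)=e^{(\log b,\log c)}.
\end{equation}
\end{proposition}

\begin{proof}
For smooth positive symbols, Wiener-Hopf factorisation turns the operator in (\ref{Basor}) into $\cT(b_+)^{-1}\cT(c_-)\cT(b_+)\cT(c_-)^{-1}$. The result then follows from the Helton-Howe-Pincus formula $\det(e^Xe^Ye^{-X}e^{-Y})=e^{\Tr[X,Y]}$, valid when $[X,Y]$ is trace class; see \cite{Wi76}.

For step functions we mollify $\log b$ and $\log c$ by a compactly supported approximate identity. The inverse Toeplitz operators converge strongly, and the RHS converges by summation by parts. It remains to show that $\cT(bc)-\cT(b)\cT(c)=\Pi b\Pi^\perp c\Pi$ converges in trace norm.

Take a smooth $h$ equal to $1$ near the jumps of $b$ and to $0$ near those of $c$, and write $\Pi^\perp=\Pi^\perp h\Pi^\perp+\Pi^\perp(1-h)\Pi^\perp$. We have
\[
\Pi^\perp h\Pi^\perp c\Pi=\Pi^\perp(hc)\Pi-(\Pi^\perp h\Pi)c\Pi .
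\]
Here $hc$ is smooth, and is eventually unaffected by the mollification. So each term contains a fixed trace class Hankel operator, while the other factors and their adjoints converge strongly. The part containing $1-h$ is treated in the same way using $(1-h)b$.
\end{proof}

\section{Calculation of the product average}\label{S3}

We normalise $f_0=1$. The function $C(\tau)$ is continuous, since the factors involving an index $m$ tend to $1$ as $m\tau\uparrow1$. It therefore suffices to prove (\ref{main}) along sequences for which $k/2R$ tends to a limit in $(0,\infty]$. In this section $\tau$ denotes that limit, and $M=\lfloor1/\tau\rfloor$.

By Proposition \ref{P3}(b), the product of the factors with $m>M$ in (\ref{main}) tends to $1$. Also, with $\tilde f(u)=\sum_{|q|\le M}f_qu^q$,
\begin{equation}\label{trunc}
\|Pf(U)P-P\tilde f(U)P\|_1\to0 .
\end{equation}
This settles the case $M=0$, so from now on $0<\tau\le1$.

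\subsection{Limits at the Fermi level}
We will factorise $Pf(U)P$ up to errors carried by the states $U^r\psi_n$ with $n-N$ bounded. Working with sequences of operators modulo such an ideal is a device from the theory of Toeplitz matrices \cite{BS99}.

Let $\cH=\bigoplus_{r\in\mathbb Z}L^2(\mathbb T)$, and call the $r$-th summand site $r$. Let $e_{r,n}$ be the function $e^{in\theta}$ at site $r$, and put $J_Ne_{r,n}=U^r\psi_{N-1-n}$. A superscript $(L)$ denotes truncation of a vector or operator to $|r|,|n|\le L$. Write $v_N\rightsquigarrow\xi$ if
\[
\lim_{L\to\infty}\limsup_{N\to\infty}\|v_N-J_N\xi^{(L)}\|=0 .
\]

The operators $x/R$ and $p/R$ are Jacobi matrices in the Hermite basis. Near the index $N$ their entries converge to those of multiplication by $\cos\theta$ and $\sin\theta$. Moreover $U^{-r}pU^r=p+rk$. Expand $W(\omega)$ as a power series; on a vector $J_Ne_{r,n}$ the $j$-th term is $O(c^jj^{j/2}/j!)$, uniformly in $N$. By dominated convergence and (\ref{Weyl}), for $g\in C_c^\infty$,
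\begin{equation}\label{edge}
W(\omega)J_Ne_{r,n}\rightsquigarrow e^{i\omega\cdot z_r(\theta)}e_{r,n},\qquad\Op(g)J_Ne_{r,n}\rightsquigarrow g(z_r(\theta))e_{r,n},
\end{equation}
where $z_r(\theta)=(\cos\theta,\sin\theta+2r\tau)$ parametrises $\partial\mathbb D_r$.

Two distinct circles meet in at most two points. So for $r\ne r'$ there is a real $g$ with $g\circ z_r$ close to $1$, and $g\circ z_{r'}$ close to $0$, in $L^2(\mathbb T)$. Since $\Op(g)$ is self adjoint, (\ref{edge}) gives $\langle J_Ne_{r,n},J_Ne_{r',n'}\rangle\to0$. Hence $J_N$ is asymptotically isometric on each truncation of $\cH$.

Let $\cA$ be the set of bounded sequences $X=(X_N)$ of operators for which there is a bounded $\hat X$ on $\cH$ with
\[
X_NJ_Ne\rightsquigarrow\hat Xe,\qquad X_N^*J_Ne\rightsquigarrow\hat X^*e
\]
for each basis vector $e$. This is a $*$-algebra, closed under uniform limits, and $X\mapsto\hat X$ is a homomorphism. Let $\cE$ consist of those $X\in\cA$ for which $\hat X$ is trace class and
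\[
\lim_{L\to\infty}\limsup_{N\to\infty}\|X_N-J_N\hat X^{(L)}J_N^*\|_1=0 .
\]
Finite rank approximation shows that $\cE$ is a two sided ideal in $\cA$, and that
\begin{equation}\label{conv}
\Tr X_N\to\Tr\hat X,\qquad\det(1+X_N)\to\det(1+\hat X)\qquad(X\in\cE).
\end{equation}
The ideal contains all sequences tending to zero in trace norm. By Fatou's lemma it is closed under integrals dominated in trace norm. We write $X\equiv Y$ when $X-Y\in\cE$.

Clearly $U\in\cA$, with $\hat U$ the shift from site $r$ to site $r+1$. For $m\ge1$ let $u_m$ and $v_m$ be the indicator functions of the arcs $\{\sin\theta>m\tau\}$ and $\{\sin\theta<-m\tau\}$. These vanish for $m>M$. Then $P\in\cA$, and $\hat P$ acts as
\begin{equation}\label{Phat}
u_m\ \text{ at site }-m,\qquad\Pi\ \text{ at site }0,\qquad v_m\ \text{ at site }m .
\end{equation}
At site $0$ this is immediate. At a site $r\ne0$ the stated function is the indicator of $z_r(\theta)\in\mathbb D_0$. Approximate it and its complement in $L^2(\mathbb T)$ by $g\circ z_r$ and $g'\circ z_r$, with $g$ supported in $\mathbb D_0$ and $g'$ supported outside $\overline{\mathbb D}_0$. Then (\ref{edge}) and Proposition \ref{P3}(a) give the claim.

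Let $\cA_0\subset\cA$ be the unital algebra generated by the $P_j$ and the operators $(1-\gamma P_iP_jP_i)^{-1}$, $0\le\gamma<1$. It is stable under conjugation by $U$, and the limits of its elements preserve each site. By (\ref{rank2}), the commutators $[x/R,P_j]$ and $[p/R,P_j]$ lie in $\cE$, have trace norm $1$, and have limits supported at site $j$. Duhamel's formula then shows that $[W(\omega),P_j]\in\cE$, with trace norm at most $|\omega_1|+|\omega_2|$. Using (\ref{Weyl}), the Leibniz rule and $[Y,X^{-1}]=-X^{-1}[Y,X]X^{-1}$, we obtain
\begin{equation}\label{comm}
[\Op(g),X]\in\cE,\qquad[p/R,X]\in\cE\qquad(X\in\cA_0,\ g\in C_c^\infty),
\end{equation}
where the limit of the second commutator preserves each site.

Call a finite sum $\sum_qPX_qU^qP$ with $X_q\in\cA_0$ raising if every $q$ is positive, and lowering if every $q$ is negative. Each class is closed under multiplication.

\begin{proposition}\label{P5}
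{\rm(a)} A product of elements of $\cA_0$ lies in $\cE$ if its factors include, in any order, $P_i$, $1-P_j$ and $P_l$ with $i<j<l$. The same holds if they include $P_i$ and $P_l$ with $l-i>M$.

{\rm(b)} If $Y$ is raising or lowering, then $\det(1+Y)\to1$.
\end{proposition}

\begin{proof}
(a) By strict convexity $\overline{\mathbb D}_i\cap\overline{\mathbb D}_l\subset\mathbb D_j$. Take $g\in C_c^\infty(\mathbb D_j)$ equal to $1$ near this intersection. Take $h\in C_c^\infty$ equal to $1$ near $\overline{\mathbb D}_l$, with support so close to $\overline{\mathbb D}_l$ that $g'=(1-g)h$ vanishes near $\overline{\mathbb D}_i$. Then $g''=1-g-g'$ vanishes near $\overline{\mathbb D}_l$.

Multiply the product by $1=\Op(g)+\Op(g')+\Op(g'')$. By (\ref{comm}), modulo $\cE$ these three operators can be moved next to $1-P_j$, $P_i$ and $P_l$ respectively. Proposition \ref{P3}(a) then applies to each term. If $l-i>M$ the closed discs are disjoint, and we take $g=0$.

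(b) Here we use the differential identity. Let $X\in\cA_0$ and $q\ne0$. The operator $PXU^q$ has finite rank and a Schwartz kernel, so its commutator with $p$ has trace zero. Since $[p,U^q]=qkU^q$,
\[
\frac{qk}R\Tr(PXU^q)=-\Tr\big([p/R,PX]\,U^q\big).
\]
By (\ref{comm}) and (\ref{conv}), the RHS converges to the trace of an operator which moves every site by $q$, and this is zero. Hence $\Tr Y^j\to0$ for each $j\ge1$.

Next, $Y^{M+1}\in\cE$ by (a), because $PXU^qP=P_0XP_qU^q$. There is an entire function $h$ with
\[
(1+Y)\exp\sum_{j=1}^M\frac{(-Y)^j}j=1+Y^{M+1}h(Y).
\]
By (\ref{Phat}) we have $\hat Y^{2M+1}=0$. So by (\ref{conv}) the determinant of the RHS tends to $1$.
\end{proof}

\subsection{Factorisation}
Define
\begin{equation}\label{Q}
A=P^\perp+Pf(U)P,\qquad Q=\prod_{m=1}^M(1-\gamma_mPP_mP).
\end{equation}
Since $PP_mP=T_mT_m^*$, Proposition \ref{P1} gives $\det Q=\prod_{m\le M}E_N(m^2k^2/2;\gamma_m)$. Our task is thus to show that $\det A/\det Q\to C(\tau)$.

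\begin{proposition}\label{P6}
There are a raising $Y_+$, a lowering $Y_-$ and $Z\in\cE$ such that
\begin{equation}\label{fact}
(1+Y_+)\,A\,(1+Y_-)\,Q^{-1}=1+Z .
\end{equation}
Consequently $\det A/\det Q\to\det(1+\hat Z)$.
\end{proposition}

\begin{proof}
For $0\le n\le M$ let $\varphi_n(u)=1+\sum_{j=1}^nc_{nj}u^{-j}$ be the prediction polynomial of $f$. It is determined by
\begin{equation}\label{pred}
(\tilde f\varphi_n)_0=d_n,\qquad(\tilde f\varphi_n)_{-q}=0\quad(1\le q\le n),
\end{equation}
a Toeplitz system involving only the $f_q$ with $|q|\le n$. Put
\[
V_0=1-P_1,\qquad V_n=P_n-P_{n+1}\quad(1\le n<M),\qquad V_M=P_M,
\]
so that $\sum_nV_n=1$, and let
\[
\Omega=\sum_{n=0}^M\varphi_n(U)V_nP .
\]
Then $P\Omega=P+Y_-$ with $Y_-$ lowering.

Proposition \ref{P5}(a) gives the two relations
\begin{align*}
P^\perp U^{-j}V_nP&=U^{-j}(1-P_j)V_nP_0\equiv0&&(1\le j\le n),\\
PU^{-q}V_nP&=U^{-q}P_qV_nP_0\equiv0&&(q>n).
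\end{align*}
For the second, note that $P_qP_jP_0\equiv P_qP_0$ when $1\le j\le q$, and that $P_qP_0\equiv0$ when $q>M$. The first relation shows that $P\Omega\equiv\Omega$. The second, together with (\ref{pred}), removes all negative powers of $U$ from $P\tilde f(U)\Omega$. Recalling (\ref{trunc}), we obtain
\[
A(1+Y_-)\equiv P^\perp+P\tilde f(U)\Omega\equiv P^\perp+\sum_{n=0}^Md_nPV_nP+Y_1,
\]
with $Y_1$ raising.

For $m<l$ we have $(PP_mP)(PP_lP)\equiv PP_lP$. Expanding the product $Q$, and using $d_l=\prod_{m\le l}(1-\gamma_m)$, therefore gives
\[
Q\equiv1+\sum_{l=1}^M(d_l-d_{l-1})PP_lP=P^\perp+\sum_{n=0}^Md_nPV_nP .
\]
Hence $A(1+Y_-)Q^{-1}\equiv1+Y$, where $Y=Y_1Q^{-1}$ is raising. As $Y^{M+1}\equiv0$, (\ref{fact}) holds with $1+Y_+=\sum_{j=0}^M(-Y)^j$. The last assertion follows from Proposition \ref{P5}(b) and (\ref{conv}).
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
It remains to evaluate $\det(1+\hat Z)$. We may restrict all operators to $\Ran\hat P$, which involves only the sites $-M,\dots,M$.

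Suppose for the moment that $\Pi$ in (\ref{Phat}) is replaced by the identity. Then for each $\theta$ the sites present form a string $-n,\dots,0$ or $0,\dots,n$ with $n\le M$, and $\hat A$ acts on it as the positive definite matrix $[f_{r-r'}]$. The actual $\hat A$ is the compression of this operator by $\Pi$ at site $0$. It is thus positive and invertible, and has a block Cholesky factorisation
\[
\hat A=\mathcal L\,\Sigma\,\mathcal L^* .
\]
Here $\mathcal L-1$ raises the site, and $\Sigma=\bigoplus_r\Sigma_r$, where $\Sigma_r$ is the Schur complement at site $r$ after elimination of all lower sites.

Put $\mathcal L_1=(1+\hat Y_+)\mathcal L$ and $\mathcal L_2=\mathcal L^*(1+\hat Y_-)$. By (\ref{fact}), $\Sigma\mathcal L_2-\mathcal L_1^{-1}\hat Q$ is trace class. Separating its raising, lowering and diagonal blocks shows that $\mathcal L_1-1$, $\mathcal L_2-1$ and $\Sigma-\hat Q$ are trace class. The first two are also nilpotent, so
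\begin{equation}\label{sites}
\det(1+\hat Z)=\prod_{r=-M}^M\det\big(\Sigma_r\hat Q_r^{-1}\big).
\end{equation}

To compute the factors, note that $\hat P_m$ acts at site $r$ as $\hat P$ does at site $r-m$. Note also that eliminating $n$ consecutive neighbouring indices of a Toeplitz matrix leaves the diagonal entry $d_n$. Set
\[
b_r=\prod_{m=1}^M(1-\gamma_mu_m)\prod_{m=1}^r(1-\gamma_mv_m),\qquad0\le r\le M .
\]

For $r<0$, both $\Sigma_r$ and $\hat Q_r$ are multiplication by $\prod_m(1-\gamma_mu_{m-r})$, and the factor is $1$.

For $r=0$ we have $\Sigma_0=\cT(b_0)$ and $\hat Q_0=\prod_m\cT(1-\gamma_mu_m)$. Repeated use of Proposition \ref{P4} gives the factor $\exp\sum_{m<l}\beta_m\beta_l(u_m,u_l)$.

For $r>0$ we have $\hat Q_r=d_{r-1}(1-\gamma_rv_r\Pi v_r)$. To find $\Sigma_r$, first eliminate the negative sites and the sites $1,\dots,r-1$, pointwise in $\theta$. The diagonal entry at site $0$ becomes $b_{r-1}$. On the arc $v_r$ there remains a $2\times2$ matrix coupling sites $0$ and $r$. Its diagonal entries are $d_{r-1}$ and its determinant is $\mathcal D_{r+1}/\mathcal D_{r-1}=d_rd_{r-1}$, so its off-diagonal entries have squared modulus $\gamma_rd_{r-1}^2$. Eliminating site $0$ now gives
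\[
\Sigma_r=d_{r-1}(1-XB_1),\qquad\hat Q_r=d_{r-1}(1-XB_0),
\]
where
\[
X=\gamma_rv_r\Pi,\qquad B_0=\Pi v_r,\qquad B_1=d_{r-1}\cT(b_{r-1})^{-1}\Pi v_r .
\]
Since $b_{r-1}=d_{r-1}$ on a neighbourhood of the arc $v_r$, the difference
\[
B_1-B_0=\cT(b_{r-1})^{-1}\Pi(b_{r-1}-d_{r-1})\Pi^\perp v_r
\]
is trace class. Cyclicity of the determinant therefore shows
\begin{align*}
\det\big(\Sigma_r\hat Q_r^{-1}\big)&=\det\big((1-B_1X)(1-B_0X)^{-1}\big)\\
&=\det\big(\cT(b_{r-1})^{-1}\cT(b_r)\cT(1-\gamma_rv_r)^{-1}\big)=e^{\beta_r(\log b_{r-1},v_r)},
\end{align*}
the last step by Proposition \ref{P4}.

Substituting in (\ref{sites}),
\begin{equation}\label{logC}
\log\det(1+\hat Z)=\sum_{m<l}\beta_m\beta_l\big((u_m,u_l)+(v_m,v_l)\big)+\sum_{m,l}\beta_m\beta_l(u_m,v_l).
\end{equation}
The arcs $u_m$ and $v_m$ have half width $\phi_m$ and centres $\pm\pi/2$, so their Fourier coefficients are $(\mp i)^n\sin(n\phi_m)/\pi n$. From $\sum_{n\ge1}n^{-1}\cos n\phi=-\log|2\sin(\phi/2)|$ we find
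\begin{gather*}
(u_m,u_l)=(v_m,v_l)=\frac1{2\pi^2}\log\frac{\sin\frac12(\phi_m+\phi_l)}{\sin\frac12(\phi_m-\phi_l)}\quad(m<l),\\
(u_m,v_l)=\frac1{2\pi^2}\log\frac{\cos\frac12(\phi_m+\phi_l)}{\cos\frac12(\phi_m-\phi_l)} .
\end{gather*}
With these values the RHS of (\ref{logC}) is $\log C(\tau)$. In view of (\ref{Heine}) and Proposition \ref{P6}, Theorem \ref{T1} follows. \qed

\section{Scaled limits}\label{S4}

In this section $f(u)=|1+u|^2$, and $\tau$ again has the meaning (\ref{tau}).

\subsection{Times proportional to $N$ and proof of Corollary \ref{C1}}
We use two known results for the LUE. The first is the theorem of Charlier and Gharakhloo \cite[Th.~1.2]{CG21}, specialised to the potential $2(x+1)$ with a single jump at $2\xi^2-1$. It states that for fixed real $\beta$, uniformly for $\xi$ in compact subsets of $(0,1)$,
\[
E_N(4N\xi^2;1-e^\beta)\sim e^{\beta N(1-S_\infty(\xi))}\Big|G\Big(1+\frac{i\beta}{2\pi}\Big)\Big|^2\big(16N\xi(1-\xi^2)^{3/2}\big)^{\beta^2/4\pi^2}.
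\]
The second is the soft edge limit \cite{Jo01}, \cite[Ch.~7]{Fo10}. If $y_N\to y$, then
\[
E_N\big(4N+2(2N)^{1/3}y_N;\gamma\big)\to\det\big(1-\gamma K^{\rm Airy}\big)_{L^2(y,\infty)}.
\]
Now $m^2k^2/2=4N(m\tau)^2$, and the factors in (\ref{main}) with $\lim m\tau>1$ have product tending to $1$. Substituting the two formulas in the remaining factors gives Corollary \ref{C1}.

We can also now prove (\ref{T2a}) when $\tau$ is bounded below. By Propositions \ref{P1} and \ref{P2}(b), each of the finitely many relevant factors satisfies
\[
\log E_N(m^2k^2/2;\gamma_m)=\beta_m\Tr T_m^*T_m+O(\log^2N)=\beta_mN\big(1-S_\infty(m\tau)\big)+o(N).
\]
Since $\sum_m\beta_m=-\log2$, Theorem \ref{T1} gives $\log F_N(k)=N\Lambda(\tau)+o(N)$. In this range $\Lambda$ is bounded below, and $D_N(k)$ is bounded by the estimate which follows.

\subsection{The dip and the early ramp}
By (\ref{TV}) and an integration by parts, $|\Tr T_m|\le1/(2m\tau)$. The terms of (\ref{dip}) with $m\tau>1/2$ thus sum to $O(1)$. For the others we use the bound \cite{AW65}
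\[
e^{-s/2}|L_{N-1}^{(1)}(s)|\le cN^{1/4}s^{-3/4}\qquad(0<s\le N),
\]
at $s=m^2t^2/N$. This gives $D_N(k)=O(1+Nt^{-3/2})$.

Next, $-\beta_m=m^{-2}+O(m^{-3})$, and $S_\infty(\xi)=4\xi/\pi+O(\xi^3)$ for $\xi\le1$. Splitting the sum (\ref{Lam}) at $m=1/\tau$ gives $\Lambda(\tau)=(4\tau/\pi)\log(1/\tau)+O(\tau)$ as $\tau\to0$.

To complete the proof of (\ref{T2a}) it is therefore enough to show that
\begin{equation}\label{goal}
\log F_N(k)-D_N(k)\sim\frac{2t}\pi\log\frac1\tau\qquad\text{when }t\ge N^\delta,\ \tau\to0 .
\end{equation}
We assume these conditions for the rest of the subsection, and abbreviate $S=S_N(k)$. Note that $kR=2t$, and that
\begin{equation}\label{Nj}
\hat n_j:=U^{-j}\hat nU^j=\hat n+jkp+j^2k^2/2 .
\end{equation}
The next result identifies almost all of the $S$ states which $U$ carries out of $\Ran P$. The notation $O(N^{-\infty})$ means $O(N^{-q})$ for every $q$, and similarly for $O(\tau^\infty)$.

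\begin{proposition}\label{P7}
{\rm(a)} We have $S\sim2t/\pi$.

{\rm(b)} Fix a small $\eta>0$ and put $\ell=\lfloor\eta/\tau\rfloor$. For large $N$ there is an orthonormal family $\mathcal V$ of at least $(1-O(\eta))S$ vectors such that, uniformly in $v\in\mathcal V$ and $j$,
\[
\|PU^jv\|=O(N^{-\infty})\quad(j\ge1),\qquad\|P^\perp U^{-j}v\|=O(N^{-\infty})\quad(0\le j\le3\ell).
\]
\end{proposition}

\begin{proof}
(a) We have $S=\sum_{n<N}\|P^\perp U\psi_n\|^2$, and the summand is the probability that $\hat n_1\ge N$ in the state $\psi_n$. Let $n=N-\lceil ykR\rceil$ with $y>0$ fixed. Near the index $n$, the entries of the Jacobi matrix $(\hat n_1-n)/kR$ converge to those of multiplication by $\sin\theta$. By the method of moments the summand tends to the probability that $\sin\theta>y$, with $\theta$ uniform. In each state $\psi_n$, $n<N$, this Jacobi matrix has mean $\tau$ and variance at most $1/2$. Chebyshev's inequality thus justifies dominated convergence, and $S/kR\to\pi^{-1}\int_0^1\arccos y\,dy=1/\pi$.

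(b) Let $w=\lfloor\sqrt{kR}\rfloor$. Choose a real $\chi\in C_c^\infty((0,1+\eta))$ with $\sum_{i\in\mathbb Z}\chi(u+i)^2=1$ for all $u$, and put
\begin{equation}\label{packet}
v=w^{-1/2}\sum_n\chi\Big(\frac{n-n_0}w\Big)e^{in\theta}\psi_n .
\end{equation}
Here $\theta$ runs over the multiples of $2\pi/w$ in $[0,2\pi)$, and $N-n_0$ over multiples of $\lceil(1+\eta)w\rceil$. These vectors are orthonormal. With $y=(N-n_0)/kR$, let $\mathcal V$ consist of those for which
\[
y\ge4\eta,\qquad\sin\theta\ge y+\eta .
\]
This region of the $(y,\theta)$ plane has area $2-O(\eta)$. The lattice has mesh tending to zero and cell area asymptotic to $2\pi(1+\eta)/kR$. By (a), $\mathcal V$ has the stated size.

Put $p_0=\sqrt{2n_0}\sin\theta$. The operators $(\hat n-n_0)/w$ and $w(p-p_0)/R$ map a vector of the form (\ref{packet}) to another of the same form, and their action on $\chi$ preserves bounded subsets of $C_c^\infty(\mathbb R)$. For the first this is clear. For the second, note that $w(a/\sqrt{n_0}-e^{i\theta})$ replaces $\chi(u)$ by
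\[
e^{i\theta}w\Big(\big(1+(wu+1)/n_0\big)^{1/2}\chi(u+1/w)-\chi(u)\Big),
\]
where $w^2/n_0\to0$, and similarly for $a^\dagger$. It follows from (\ref{Nj}) that for every $q$
\[
\|(\hat n_j-\nu_j)^qv\|\le c_q\big((1+|j|)w\big)^q,\qquad\nu_j=n_0+jkp_0+j^2k^2/2 .
\]
Now
\[
\nu_j-N=kR\big(-y+j\sqrt{n_0/N}\sin\theta+j^2\tau\big),\qquad n_0/N\to1 .
\]
For $j\ge1$ this is at least $\eta jkR/2$. For $-3\ell\le j\le0$ it is at most $-\eta(1+|j|)kR$. By Markov's inequality the norms in question are $O(w^{-q})$ for every $q$. Since $w\ge N^{\delta/2}$ for large $N$, this proves (b).
\end{proof}

From now on write $f$ for the operator $2+U+U^*$, and let $A=PfP$ act on $\Ran P$. For $\mu>0$ put
\[
\Delta_\mu=P(f+\mu)^{-1}P-(A+\mu)^{-1}.
\]
Since $D_N(k)=\Tr(P\log f)$, the integral representation of the logarithm gives
\begin{equation}\label{int}
\log F_N(k)-D_N(k)=\int_0^\infty\Tr\Delta_\mu\,d\mu .
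\end{equation}
With $B=P^\perp fP$, the formula for the inverse of a block matrix shows that
\begin{equation}\label{Schur}
\Delta_\mu=(A+\mu)^{-1}B^*(f+\mu)^{-1}B(A+\mu)^{-1},\qquad0\le\Delta_\mu\le1/\mu .
\end{equation}

We first dispose of the two ends of the integral. Since $\|B\|_2^2\le4S$, the range $\mu>1$ contributes $O(S)$. The function $(f+\mu)^{-1}$ has period $2\pi/k$ and mean $(\mu(\mu+4))^{-1/2}$. Bounding $\rho$ by its supremum on each period and using (\ref{TV}) gives
\begin{equation}\label{small}
\Tr(A+\mu)^{-1}\le\Tr P(f+\mu)^{-1}\le\frac{N+\pi/\tau}{2\sqrt\mu},
\end{equation}
which is valid for all $\tau$. So the range $\mu<\tau^2$ contributes $O(N\tau)=O(S)$.

For the remaining range we count eigenvalues. We have $B=P^\perp UP+\sigma(P^\perp UP)\sigma$, and $(P^\perp UP)^*(P^\perp UP)=1-T_1^*T_1$ has trace $S$. By Proposition \ref{P2}(b), $B$ has at most $2S+O(\log^2N)$ singular values greater than $2N^{-10}$. Since $\tau\ge1/N$, (\ref{Schur}) then shows
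\begin{equation}\label{upper}
\#\{\text{eigenvalues of }\Delta_\mu\text{ greater than }N^{-13}\}\le(2+o(1))S\qquad(\mu\ge\tau^2).
\end{equation}
In particular the range $\tau^2\le\mu\le\tau^{2-2\eta}$ contributes $O(\eta S\log(1/\tau))$. The main term comes from the next result.

\begin{proposition}\label{P8}
Let $\zeta\in(0,1)$ solve $\zeta+1/\zeta=2+\mu$. For large $N$, uniformly for $\tau^{2-2\eta}\le\mu\le1$,
\[
\Tr\Delta_\mu=2S\kappa+O(\eta S/\mu),\qquad\kappa=\frac{\zeta^2}{(1+\zeta)^2\mu},
\]
with an implied constant independent of $\eta$.
\end{proposition}

\begin{proof}
Consider the model problem on $\ell^2(\mathbb Z)$ in which $U$ is the shift $\delta_i\mapsto\delta_{i-1}$ and $P$ projects onto $i\ge0$. There $(f+\mu)^{-1}$ has entries $\zeta(1-\zeta^2)^{-1}(-\zeta)^{|i-j|}$. By the method of images $\Delta_\mu$ has entries $\zeta^3(1-\zeta^2)^{-1}(-\zeta)^{i+j}$. So it has rank one, with eigenvalue $\zeta^3/(1-\zeta^2)^2=\kappa$ and unit eigenvector
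\[
\xi=\sqrt{1-\zeta^2}\,\sum_{i\ge0}(-\zeta)^i\delta_i .
\]
As $1-\zeta\ge\sqrt\mu/2\ge\tau^{1-\eta}/2$, we have $\zeta^\ell=O(\tau^\infty)$. Truncating $\xi$, $(f+\mu)^{-1}\xi$ and $(A+\mu)^{-1}\xi$ to $|i|<\ell$ therefore changes them by $O(\tau^\infty)$.

For $v\in\mathcal V$ consider the map $\delta_i\mapsto U^{-i}v$, $|i|\le\ell$. It intertwines the two operators $f$ on vectors supported in $|i|<\ell$. By Proposition \ref{P7}(b), up to errors $O(N^{-\infty})$ it is isometric and intertwines the two projections $P$. All the resolvents have norm at most $\tau^{-2}$. Let $\xi_v$ be the projection onto $\Ran P$ of the image of the truncated $\xi$. Transferring the two resolvent equations shows that
\begin{equation}\label{quasi}
\|\Delta_\mu\xi_v-\kappa\xi_v\|=O(\tau^\infty).
\end{equation}
The same holds for $\sigma\xi_v$, since $\sigma$ commutes with $\Delta_\mu$.

The vectors $U^{-i}v$ and $\sigma U^{-i}v$, for $v\in\mathcal V$ and $0\le i\le\ell$, are orthonormal up to $O(N^{-\infty})$. Indeed, $\langle U^{-i}v,U^{-j}v'\rangle=\langle U^{j-i}v,v'\rangle$ is negligible for $j>i$, and so is
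\[
\langle U^{-i}v,\sigma U^{-j}v'\rangle=\langle U^{-i-j-1}v,\sigma Uv'\rangle
\]
for all $i,j$. In each case one vector is essentially in $\Ran P$ and the other in $\Ran P^\perp$. So the Gram matrix of the $2|\mathcal V|$ vectors $\xi_v,\sigma\xi_v$ is $1+o(1)$ in norm.

Let $\Theta$ be the spectral projection of $\Delta_\mu$ for $[\kappa-\tau,\kappa+\tau]$. By (\ref{quasi}), $\|\Theta\xi_v\|$ and $\|\Theta\sigma\xi_v\|$ are $1-o(1)$, and hence $\Tr\Theta\ge(2-O(\eta))S$. Since $\kappa$ is bounded below, these eigenvalues are among those counted in (\ref{upper}). That leaves $O(\eta S)$ eigenvalues which are at most $1/\mu$, and the rest sum to at most $N^{-12}$.
\end{proof}

Since $\kappa=1/(4\mu)+O(\mu^{-1/2})$, collecting the contributions to (\ref{int}) gives
\[
\log F_N(k)-D_N(k)=(1+O(\eta))\,S\log(1/\tau)+O(S).
\]
As $\eta$ is arbitrary, Proposition \ref{P7}(a) now yields (\ref{goal}). Together with the previous subsection and a subsequence argument, this proves (\ref{T2a}) uniformly for $t\ge N^\delta$.

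\subsection{The Majorana model and proof of Theorem \ref{T2}}
Only (\ref{T2b}) remains. Let $N$ be even and $\tau\ge1/N$. The operator $A=PfP$ commutes with $\sigma$, so it splits into even and odd parts $A_\pm$, each of dimension $N/2$. The eigenvalue density given below (\ref{F}) is that of the determinantal process built from $\psi_0,\psi_2,\dots,\psi_{N-2}$. Thus $F_N^{\rm Maj}(k)=\det A_+$, while $F_N(k)=\det A_+\det A_-$. Hence
\begin{equation}\label{twist}
2\log F_N^{\rm Maj}(k)-\log F_N(k)=-\int_0^\infty\Tr(\sigma X_\mu)\,d\mu,\qquad X_\mu=(A+\mu)^{-1}P .
\end{equation}
By (\ref{small}), the range $\mu<N^{-2}$ contributes $O(1)$. As $\Tr\sigma P=0$ we have $|\Tr\sigma X_\mu|\le4N/\mu^2$, so the range $\mu>N$ also contributes $O(1)$.

Apart from the factor $e^{-(x^2+y^2)/2}$, the kernel of $X_\mu$ is the Christoffel-Darboux kernel for the weight $(f(e^{ikx})+\mu)e^{-x^2}$. So Proposition \ref{P2}(a) applies to it. Cover $1/N\le|x|\le N$ by $O(\log N)$ disjoint dyadic intervals $I$. Each of them contributes
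\[
|\Tr(\sigma X_\mu1_I)|\le\|1_{-I}X_\mu1_I\|_1\le3/\mu .
\]
The complementary set $I'$ is symmetric, and contributes at most $\mu^{-1}\int_{I'}\rho\,dx$. This is $O(1/\mu)$, by (\ref{TV}) and $\int x^2\rho\,dx=N^2/2$.

Therefore $\Tr(\sigma X_\mu)=O(\mu^{-1}\log N)$, and the range $N^{-2}\le\mu\le N$ contributes $O(\log^2N)$ to (\ref{twist}). This is (\ref{T2b}), and the proof of Theorem \ref{T2} is complete. \qed

\end{document}
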